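\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\rs}{r_{\text{s}}}

\begin{document}
\title{Smooth traversable wormholes for every Buchdahl parameter in pure $\Rs^2$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morris-Thorne-Buchdahl wormhole of pure $\Rs^2$ gravity requires a Buchdahl parameter $\kt\in(-1,0)$, and its Ricci scalar has a delta function at the throat. We prove that any finite number of special Buchdahl-inspired exteriors, with arbitrary real $\kt$ and cut at arbitrary radii, can be joined through any closed orientable three-manifold into a smooth, stationary, exact vacuum solution. The solution is traversable, globally hyperbolic and geodesically complete. A static solution exists if and only if the three-manifold admits positive scalar curvature and each exterior obeys an explicit inequality, which requires $\kt<1/3$. Finally, with no spatial symmetry assumed, the $\kt=-1$ metric is the only stationary asymptotically flat wormhole on which the ``quasi'' energy-momentum tensor of the Buchdahl family retains its form across the throat.
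\end{abstract}
\maketitle

\section{Introduction}

A traversable wormhole in general relativity needs matter that violates the energy conditions \cite{MT,FSW}. In a higher-derivative theory the gravitational field may do the work of such matter. A simple place to test this is pure $\Rs^2$ gravity, where every metric with $\Rs=0$ is a vacuum solution.

Completing a program of Buchdahl \cite{Buchdahl62}, Nguyen found a family of asymptotically flat vacua of this theory, the special Buchdahl-inspired metrics, labeled by a length $\rs$ and a real number $\kt$ \cite{Nguyen}. Nguyen and Azreg-A\"inou observed that the areal radius has a minimum when $\kt\in(-1,0)$. They joined two copies of the exterior there to form the Morris-Thorne-Buchdahl (MTB) wormhole \cite{MTB}, which was used in later work \cite{NguyenLobo,Tests}. The joined metric has a kink, however, and Sec.~\ref{sec:B} shows that it fails the field equation at the throat. Continuing the exterior analytically leads instead to a curvature singularity \cite{MTB,Campbell}.

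Smooth wormholes with $\Rs=0$ are known in the static, spherically symmetric class. They were found by Dadhich et al.\ \cite{Dadhich}, reduced to quadratures by Bronnikov and Kim \cite{BK}, and studied as $\Rs^2$ vacua by Duplessis and Easson \cite{DE}. To our knowledge, it has not been determined which Buchdahl-inspired exteriors are mouths of smooth time-independent vacuum wormholes, or which topologies such wormholes can have.

We answer both questions. For stationary metrics there is no restriction on the exteriors or on the topology (Theorem~\ref{thm:stat}). For static metrics we find necessary and sufficient conditions (Theorem~\ref{thm:static}), which show that many wormholes of Theorem~\ref{thm:stat} have no static counterpart of any shape. We also determine when the ``quasi'' energy-momentum tensor of Ref.~\cite{MTB} keeps its form through the throat (Theorem~\ref{thm:unique}).

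The main tool is an exact, compactly supported and time-independent correction of the Ricci scalar. Nardmann prescribed Lorentzian scalar curvature on compact manifolds by means of nonintegrable plane fields, without requiring stationarity or causality \cite{Nardmann}; frame dragging plays the same role here. Riemannian scalar curvature can be lowered by uniformly small perturbations \cite{Lohkamp,ART}, and exact versions have appeared recently \cite{Wan,Flex}. Our problem requires raising the scalar curvature as well. From the gluing of initial data \cite{CR,MOT} we borrow two ideas: inverting the double divergence with a Bogovskii operator, and removing linear obstructions by quadratic terms.

Section~\ref{sec:B} reviews the exterior metric and examines the MTB throat. Section~\ref{sec:rep} gives two forms of the stationary field equation. Sections~\ref{sec:stat} and \ref{sec:static} treat stationary and static wormholes, and Sec.~\ref{sec:unique} the case $\kt=-1$.

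\section{The Buchdahl-inspired exterior}\label{sec:B}

In signature $(-,+,+,+)$ the vacuum equation is
\begin{equation}
\Rs\bigl(\Rs_{\mu\nu}-\tfrac14 g_{\mu\nu}\Rs\bigr)
+(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)\Rs=0 .\label{eq:field}
\end{equation}
Take $\rs>0$ and put
\begin{equation}
\zeta=\sqrt{1+3\kt^2},\quad A=\frac{\kt+1}{\zeta},\quad B=\frac{\kt-1}{\zeta}.
\end{equation}
In terms of $y=(1-\rs/r)^\zeta\in(0,1)$, the exterior $r>\rs$ of the special Buchdahl-inspired metric is \cite{MTB}
\begin{equation}
ds^2=-y^Adt^2+\frac{\zeta^2\rs^2\,y^B}{(1-y)^2}
\left[\frac{dy^2}{(1-y)^2}+y\,d\Omega^2\right].\label{eq:B}
\end{equation}
It has $\Rs=0$. It is a limit of solutions with $\Rs\neq0$, whose normalized Ricci scalar tends to $\psi=(1-\rs/r)^{-\kt}$. This function satisfies \cite{Nontrivial}
\begin{equation}
\nabla_\mu\nabla_\nu\psi=\psi\,\Rs_{\mu\nu},\label{eq:psi}
\end{equation}
and $\psi^{-1}\nabla_\mu\nabla_\nu\psi$ is the ``quasi'' energy-momentum tensor of Ref.~\cite{MTB}.

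\subsection*{The kink at the MTB throat}

Write \eqref{eq:B} as $-e^{2\Phi}dt^2+dl^2+R^2d\Omega^2$. Then $R\,\partial_l=\sqrt y\,(1-y)\,\partial_y$, so that
\begin{equation}
R_l=\frac{1+B+(1-B)y}{2\sqrt y},\qquad
R\,\Phi_l=\frac{A(1-y)}{2\sqrt y}.\label{eq:slopes}
\end{equation}
For $\kt\in(-1,0)$, $R$ has its minimum $R_*$ at $y_*=(B+1)/(B-1)$. Since $B^2-1=-2\kt(1+\kt)/\zeta^2$,
\begin{equation}
R\,\Phi_l\big|_{y_*}=\frac{A}{\sqrt{B^2-1}}
=\sqrt{\frac{1+\kt}{-2\kt}}.\label{eq:kink}
\end{equation}
Place the minimum at $l=0$. The MTB metric is given by $\Phi(|l|)$ and $R(|l|)$. Second derivatives enter the Ricci scalar as $-2\Phi_{ll}-4R_{ll}/R$, and therefore
\begin{equation}
\Rs=-\frac{4}{R_*}\sqrt{\frac{1+\kt}{-2\kt}}\;\delta(l).\label{eq:delta}
\end{equation}
Thus $\Rs^2$ is undefined at the throat. The trace of the extrinsic curvature jumps there, which the junction conditions of $f(\Rs)$ gravity forbid \cite{Senovilla}. An embedding diagram does not reveal this, because the kink is in $g_{tt}$.

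\section{Two representations for the stationary field equation}\label{sec:rep}

We call a metric on $\mathbb R\times\Sigma$ \emph{stationary} if
\begin{equation}
g=-N^2(dt+a)^2+h,\qquad N=e^\Phi,\label{eq:g}
\end{equation}
where $\Phi$, the one-form $a$ and the Riemannian metric $h$ are smooth fields on $\Sigma$. We call it \emph{static} if $a=0$. The Killing field $\partial_t$ is timelike everywhere, so there is no Killing horizon and no ergoregion.

A \emph{mouth} is the region $r\ge r_0$ of \eqref{eq:B}, for some $\kt\in\mathbb R$ and $r_0>\rs>0$. Let $X$ be a closed, connected, orientable three-manifold, and let $\Sigma$ be $X$ with $n\ge1$ points removed. A \emph{completion} of $n$ given mouths on $X$ is a stationary solution of \eqref{eq:field} on $\mathbb R\times\Sigma$ in which disjoint punctured balls around the removed points are those mouths. A constant rescaling of $t$ is allowed in each mouth. The compact remainder of $\Sigma$ is the \emph{core}. The usual two-sheeted wormhole has $X=S^3$ and $n=2$.

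The trace of \eqref{eq:field} is $\square\Rs=0$, which for \eqref{eq:g} is the elliptic equation $\operatorname{div}_h(N\nabla\Rs)=0$. As $\Rs$ vanishes in the mouths, the maximum principle makes it vanish in the core. For a completion, Eq.~\eqref{eq:field} is therefore equivalent to $\Rs=0$.

\subsection{The conformal representation}

Let $F=da$ and $|F|^2=F_{ij}F^{ij}$. The standard reduction along $\partial_t$ gives
\begin{equation}
\Rs=\Rs[h]-2N^{-1}\Delta_hN+\tfrac14N^2|F|_h^2 .
\end{equation}
Put $\gamma=e^\Phi h$. Then
\begin{align*}
\Rs[h]&=e^\Phi\bigl(\Rs[\gamma]+2\Delta_\gamma\Phi-\tfrac12|d\Phi|^2_\gamma\bigr),\\
N^{-1}\Delta_hN&=e^\Phi\bigl(\Delta_\gamma\Phi+\tfrac12|d\Phi|^2_\gamma\bigr).
\end{align*}
The Laplacians cancel, leaving $\Rs=e^\Phi E$ with
\begin{equation}
E=\Rs[\gamma]-\tfrac32|d\Phi|_\gamma^2+\tfrac14e^{3\Phi}|F|_\gamma^2 .\label{eq:E}
\end{equation}
The redshift and the frame dragging enter with opposite signs and without second derivatives. For $a=0$ this conformal change is familiar from weighted manifolds \cite{LLS}.

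\subsection{The cofactor representation}

In a chart let $P^{ij}=(\det\gamma)\gamma^{ij}$. Every positive definite $P$ comes from exactly one metric, $\gamma=(\det P)^{1/2}P^{-1}$. We have
\[
\partial_jP^{ij}=(\det\gamma)(\gamma^{ij}\gamma^{kl}-\gamma^{ik}\gamma^{jl})\,\partial_j\gamma_{kl},
\]
while the second-order part of $\Rs[\gamma]$ is
$(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})\partial_i\partial_j\gamma_{kl}$.
With $b=(F_{23},F_{31},F_{12})$, the coordinate curl of $a$, it follows that
\begin{align}
(\det\gamma)E={}&-\partial_i\partial_jP^{ij}+W(P,\partial P)\nonumber\\
&-\tfrac32P^{ij}\partial_i\Phi\,\partial_j\Phi
+\tfrac12e^{3\Phi}\gamma_{ij}b^ib^j .\label{eq:cof}
\end{align}
Here $W$ is smooth in $P$ and quadratic in $\partial P$; its form will not matter. The only second-order term is now linear, with constant coefficients.

\section{Stationary wormholes}\label{sec:stat}

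\begin{thm}\label{thm:stat}
Any $n\ge1$ mouths have a completion on any $X$. It can be chosen globally hyperbolic and geodesically complete, and a future-directed timelike curve leads from each mouth to every other.
\end{thm}

We shall join the mouths arbitrarily and then remove the Ricci scalar of the core, one coordinate cube at a time.

\subsection*{The double divergence}

Let $Q=(0,1)^3$, and let $W_0^{m,4}$ be the closure of $C_c^\infty(Q)$ in the Sobolev space $W^{m,4}(Q)$, with $W_0^{0,4}=L^4(Q)$. Functions on $Q$ are extended by zero. Bogovskii's operator $T=(T^1,T^2,T^3)$ is linear, is bounded from $W_0^{m,4}$ to $W_0^{m+1,4}$ for every integer $m\ge0$, and satisfies $\partial_iT^if=f$ whenever $\int f=0$ \cite{Galdi,CM}.

Let $\Pi$ be the $L^2(Q)$-orthogonal projection onto the four-dimensional space $\mathcal A$ of affine functions. If $\Pi f=0$, integration by parts gives $\int T^if=-\int x^if=0$. Hence $S^{ij}=\frac12(T^iT^j+T^jT^i)$ satisfies
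\begin{equation}
\partial_i\partial_jS^{ij}f=f\qquad\text{if }\Pi f=0,\label{eq:S}
\end{equation}
and maps $W_0^{m,4}$ boundedly to $W_0^{m+2,4}$.

Let $\mathcal C$ be the Banach space of symmetric $C^1$ matrix fields on $\mathbb R^3$ that vanish outside $Q$. Since $W_0^{2,4}$ embeds in $C^{1,1/4}$, the operator $S:L^4(Q)\to\mathcal C$ is compact.

\subsection*{Changing the Ricci scalar in a cube}

\begin{lem}\label{lem:cube}
Let $(\gamma,\Phi,a)$ be smooth near $\bar Q$, let $f\in C_c^\infty(Q)$, and let $\delta>0$. There are smooth fields $(\gamma',\Phi',a')$, equal to the given ones outside $Q$ and uniformly within $\delta$ of them, for which $E'=E+f$.
\end{lem}

No sign or smallness condition is placed on $f$.

\begin{proof}
\emph{Step 1: the equation.} We perturb $P,\Phi,a$ by $\pi,\varphi,\alpha$. Write $P_\pi=P+\pi$, let $\gamma^\pi$ be the corresponding metric, and let $\beta$ be the curl of $\alpha$. Fix a closed ball $\mathcal B\subset\mathcal C$ about zero, so small that for $\pi\in\mathcal B$ the matrices $P_\pi$ are uniformly positive definite on $\bar Q$ and $|\gamma^\pi-\gamma|<\delta$. By \eqref{eq:cof}, we must solve
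\begin{equation}
\partial_i\partial_j\pi^{ij}=J[\pi,\varphi,\alpha],\label{eq:pi}
\end{equation}
where
\begin{align}
J={}&-\partial_i\partial_jP^{ij}+W(P_\pi,\partial P_\pi)-(\det\gamma^\pi)(E+f)\nonumber\\
&-\tfrac32P_\pi^{ij}\,\partial_i(\Phi+\varphi)\,\partial_j(\Phi+\varphi)\nonumber\\
&+\tfrac12e^{3(\Phi+\varphi)}\gamma^\pi_{ij}\,(b+\beta)^i(b+\beta)^j .
\end{align}
The expression $J$ contains at most first derivatives of the perturbations. It vanishes outside $Q$ when they do.

\emph{Step 2: one bump in each cell.} Introduce an auxiliary unknown $\ell$ in the closed unit ball $\mathcal A_1$ of $\mathcal A$. Divide $Q$ into cells $Q_c=c+\varepsilon Q$, with $1/\varepsilon$ an integer. All bounds below are uniform in $\varepsilon$, $c$ and $(\pi,\ell)\in\mathcal B\times\mathcal A_1$.

Fix a nonzero $\chi\in C_c^\infty(Q)$, put $z=(\partial_2\chi,-\partial_1\chi,0)$, and define
\begin{align}
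p_c&=\tfrac32P_\pi^{ij}(c)\int_Q\partial_i\chi\,\partial_j\chi,\\
q_c&=\tfrac12e^{3\Phi(c)}\gamma^\pi_{ij}(c)\int_Qz^iz^j,\\
d_c&=\varepsilon^{-3}\int_{Q_c}\bigl(J[\pi,0,0]-\ell\bigr).
\end{align}
The $d_c$ are bounded, and the $p_c,q_c$ lie between positive constants. The amplitudes
\begin{equation}
u_c=\sqrt{\frac{\max(d_c,0)}{p_c}},\quad
v_c=\sqrt{\frac{\max(-d_c,0)}{q_c}}
\end{equation}
are thus bounded, and they depend continuously on $(\pi,\ell)$. On $Q_c$ set
\begin{equation}
\varphi=\varepsilon u_c\,\chi\Bigl(\frac{x-c}{\varepsilon}\Bigr),\quad
\alpha=\varepsilon v_c\,\chi\Bigl(\frac{x-c}{\varepsilon}\Bigr)dx^3 .
\end{equation}
These fields are smooth, compactly supported in $Q$ and of size $O(\varepsilon)$, with bounded first derivatives. From now on $J$ is evaluated on them. It is bounded, and
\begin{align}
J-J[\pi,0,0]={}&-3P_\pi^{ij}\partial_i\Phi\,\partial_j\varphi
+e^{3\Phi}\gamma^\pi_{ij}b^i\beta^j\nonumber\\
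&-\tfrac32P_\pi^{ij}\partial_i\varphi\,\partial_j\varphi
+\tfrac12e^{3\Phi}\gamma^\pi_{ij}\beta^i\beta^j\nonumber\\
&+O(\varepsilon).
\end{align}
The coefficients multiplying $\partial\varphi$ and $\beta$ do not contain $\partial\pi$, so they are uniformly Lipschitz. Freezing them at $c$ costs $O(\varepsilon)$. The two linear terms then have zero mean on $Q_c$, and so
\begin{align}
\varepsilon^{-3}\int_{Q_c}(J-\ell)
&=d_c-p_cu_c^2+q_cv_c^2+O(\varepsilon)\nonumber\\
&=O(\varepsilon).\label{eq:mean}
\end{align}

\emph{Step 3: a fixed point.} The linear operator
\[
\mathcal K=\bigl(S(1-\Pi),\,-\Pi\bigr):L^4(Q)\to\mathcal C\times\mathcal A
\]
is compact and independent of $\varepsilon$. For each $\varepsilon$, the map
\begin{equation}
\mathcal T_\varepsilon(\pi,\ell)=\mathcal K(J-\ell)
\end{equation}
is continuous on $\mathcal B\times\mathcal A_1$ and has relatively compact image.

Take any sequence $\varepsilon\to0$ and any points $(\pi_\varepsilon,\ell_\varepsilon)$ in $\mathcal B\times\mathcal A_1$. The functions $J-\ell$ are bounded, and by \eqref{eq:mean} their integrals against a fixed Lipschitz function are $O(\varepsilon)$. They therefore tend weakly to zero in $L^4$, and their images under $\mathcal K$ tend to zero in norm. Hence $\mathcal T_\varepsilon\to0$ uniformly.

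Fix $\varepsilon$ so small that $\mathcal T_\varepsilon$ maps $\mathcal B\times\mathcal A_1$ into itself and $|\varphi|,|\alpha|<\delta$. Schauder's theorem gives a fixed point. Its second component reads $\ell=\ell-\Pi J$, so $\Pi J=0$. Its first component then reads $\pi=SJ$. By \eqref{eq:S}, Eq.~\eqref{eq:pi} holds.

\emph{Step 4: smoothness.} We have $\pi\in W_0^{2,4}$, and $\varphi,\alpha$ are now fixed smooth fields. Near $\bar Q$, $J$ is thus a smooth function of $(x,\pi,\partial\pi)$. Suppose $\pi\in W_0^{m+2,4}$. In three dimensions $W^{m+1,4}$ is closed under composition with smooth functions, so $J\in W^{m+1,4}$ near $\bar Q$. As $J$ vanishes outside $Q$, it lies in $W_0^{m+1,4}$, and $\pi=SJ\in W_0^{m+3,4}$. By induction, $\pi$ extended by zero is smooth.
\end{proof}

\begin{lem}\label{lem:approx}
Let $g$ be stationary, and suppose that the support of its Ricci scalar is a compact subset of an open set $U\subset\Sigma$. There are stationary metrics with $\Rs=0$ that equal $g$ outside $U$ and whose fields $(\gamma,\Phi,a)$ are uniformly as close to those of $g$ as desired.
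\end{lem}

\begin{proof}
Cover the support by finitely many coordinate cubes with closures in $U$. By a partition of unity, write $E=\sum_jE_j$ with each $E_j$ smooth and compactly supported in one cube. Apply Lemma~\ref{lem:cube} to the cubes in succession, with $f=-E_j$.
\end{proof}

\subsection*{Joining the mouths}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Extend each mouth slightly below $r_0$. Use a partition of unity to choose a static metric on $\mathbb R\times\Sigma$ that agrees with these extensions. Its Ricci scalar is supported in the interior of the core, so Lemma~\ref{lem:approx} gives a completion. We may require $N|a|_h\le\frac12$. The metric $h$ is complete, and $N$ lies between positive constants.

A future-directed causal curve obeys $N(\dot t+a(\dot x))\ge|\dot x|_h$. Hence $\dot t>0$ and $|\dot x|_h\le2N\dot t$. If $t$ were bounded above or below along an inextendible such curve, the corresponding part of its projection would have finite length, and the curve would have an endpoint. The slices $t=\text{const}$ are therefore Cauchy surfaces.

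Along a geodesic, $g(\dot\Gamma,\dot\Gamma)$ and $\mathcal E=N^2(\dot t+a(\dot x))$ are constant, where $\Gamma=(t,x)$. Thus
\[
|\dot x|_h^2=g(\dot\Gamma,\dot\Gamma)+\mathcal E^2/N^2
\]
is bounded, and so is $\dot t$. On a bounded affine interval the tangent stays in a compact subset of the tangent bundle. Every geodesic is therefore complete.

Finally, any path in $\Sigma$ lifts to a future-directed timelike curve by taking $N\dot t>2|\dot x|_h$.
\end{proof}

\subsection*{Thin throats}

\begin{cor}
Paste together, at $l=0$, two mouths whose boundaries have the same area, rescaling $t$ so that the metric is continuous. For every $\delta>0$ there is a smooth stationary vacuum wormhole that equals the pasted metric for $|l|\ge\delta$ and is uniformly within $\delta$ of it. In particular this holds for the MTB metric, for every $\kt\in(-1,0)$.
\end{cor}

\begin{proof}
Smooth $\Phi(l)$ and $R(l)$ by a uniformly small change in $|l|<\delta/2$. Apply Lemma~\ref{lem:approx} with $U=\{|l|<\delta\}$.
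\end{proof}

\begin{rem}
Uniform approximation in Lemma~\ref{lem:approx} cannot be improved to $C^1$ approximation. Equation~\eqref{eq:cof} with $E=0$ passes to $C^1$ limits in the sense of distributions.
\end{rem}

\begin{rem}
Lemma~\ref{lem:approx} joins any stationary ends with $\Rs=0$, for example Kerr exteriors cut outside their ergoregions. The resulting metrics solve every smooth $f(\Rs)$ theory with $f(0)=f'(0)=0$.
\end{rem}

\section{Static wormholes}\label{sec:static}

Without frame dragging, Eq.~\eqref{eq:E} becomes
\begin{equation}
\Rs[\gamma]=\tfrac32|d\Phi|_\gamma^2\ge0,\label{eq:static}
\end{equation}
and obstructions appear.

\begin{thm}\label{thm:static}
A collection of $n\ge1$ mouths has a static completion on $X$ if and only if $X$ admits a metric of positive scalar curvature and every mouth satisfies
\begin{equation}
\Bigl(1-\frac{\rs}{r_0}\Bigr)^{\zeta/2}>
\frac{2\zeta+3\kt-1}{2\zeta-3\kt+1}.\label{eq:bound}
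\end{equation}
No symmetry of the core is assumed.
\end{thm}

We first identify the meaning of \eqref{eq:bound}. In a mouth, write $\gamma=ds^2+\rho^2d\Omega^2$, so that $\rho=e^{\Phi/2}R$ and $ds=e^{\Phi/2}dl$. Let
\[
C=B+\frac A2=\frac{3\kt-1}{2\zeta}.
\]
Since $1-C^2=\frac34A^2$, we have $-1\le C<1$, with $C=-1$ only at $\kt=-1$. From \eqref{eq:slopes},
\begin{equation}
\sigma:=\frac{d\rho}{ds}=R_l+\frac{R\,\Phi_l}{2}
=\frac{1+C+(1-C)y}{2\sqrt y}>0,\label{eq:sigma}
\end{equation}
and
\begin{equation}
1-\sigma=\frac{(1-\sqrt y)\,[(1-C)\sqrt y-(1+C)]}{2\sqrt y}.
\end{equation}
Thus \eqref{eq:bound} says exactly that $\sigma<1$ at $r_0$.

\subsection*{Necessity}

We use the theorem of Shi and Tam \cite{ShiTam}. Suppose that a compact, connected, orientable three-manifold has nonnegative scalar curvature, and that each boundary component has positive Gauss curvature and positive outward mean curvature $H$. Then $\oint H\le\oint H_0$ on each component, where $H_0$ is the mean curvature of its isometric image in $\mathbb R^3$. Equality on one component forces the manifold to be a Euclidean domain.

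By \eqref{eq:static} and \eqref{eq:sigma}, the core with the metric $\gamma$ satisfies these hypotheses, with $H=2\sigma/\rho$ and $H_0=2/\rho$. Hence $\sigma\le1$ at every boundary. Equality would make the core flat. Then $d\Phi=0$ at that boundary, so $\kt=-1$ and $\sigma=\sqrt y<1$, a contradiction. This proves \eqref{eq:bound}.

In isotropic coordinates $\gamma$ is conformally flat on each end. By inversion, its conformal class extends smoothly to $X$. The Sobolev inequality on the asymptotically flat manifold $(\Sigma,\gamma)$ and Eq.~\eqref{eq:static} give a constant $c_0>0$ with
\[
\int\bigl(8|du|^2+\Rs[\gamma]u^2\bigr)\ge c_0\|u\|_{L^6}^2,
\qquad u\in C_c^\infty(\Sigma).
\]
This inequality is conformally invariant, and $C_c^\infty(\Sigma)$ is dense in $W^{1,2}(X)$. The conformal class on $X$ therefore has positive Yamabe constant and contains a metric of positive scalar curvature.

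\subsection*{Sufficiency}

We attach a spherical collar to each mouth, using a quadrature equivalent to that of Ref.~\cite{BK}. For
\[
\gamma=\frac{d\rho^2}{1-2m(\rho)/\rho}+\rho^2d\Omega^2
\]
we have $\Rs[\gamma]=4m_\rho/\rho^2$. Equation~\eqref{eq:static} is then solved, for any smooth $w(\rho)$ and as long as $2m<\rho$, by
\begin{equation}
m_\rho=w^2,\qquad
\Phi_\rho=w\sqrt{\frac{8}{3\rho(\rho-2m)}}.\label{eq:quad}
\end{equation}
Let $w_0$ be the function belonging to \eqref{eq:B}, and let $\rho_0,m_0$ be the values at $r_0$. Since $2m=\rho(1-\sigma^2)$, inequality \eqref{eq:bound} gives $0<2m_0<\rho_0$.

Take $\eta>0$ so small that $\rho_1=\rho_0-2\eta>2m_0$ and that the solution \eqref{eq:B} has $m>0$ on $[\rho_1,\rho_0]$. Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ for $\rho\ge\rho_0-\eta/2$ and to $0$ for $\rho\le\rho_0-\eta$. Then
\[
m_1:=m_0-\int_{\rho_1}^{\rho_0}\chi^2w_0^2\,d\rho>0 .
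\]
Let $w_1$ be smooth and supported in $(\rho_1,\rho_0-\eta)$, with $\int w_1^2=1$. For $\mu\in[0,m_1]$, integrate \eqref{eq:quad} inward from $\rho_0$ with
\begin{equation}
w=\chi w_0+\sqrt{m_1-\mu}\;w_1 .
\end{equation}
Throughout the collar $2m\le2m_0<\rho$. Near $\rho_1$ we have $m=\mu$, and $\Phi$ equals a constant $\Phi_1(\mu)$. There $h$ is the spatial Schwarzschild metric of mass $e^{-\Phi_1/2}\mu$, at areal radius $e^{-\Phi_1/2}\rho$. The function $\Phi_1$ is continuous on $[0,m_1]$. Hence the collar can end on any sufficiently small nonnegative mass, at an areal radius bounded away from zero.

It remains to find a scalar-flat Riemannian metric $h_0$ on $\Sigma$ with exactly Schwarzschild ends. For $X=S^3$ and $n=1$, take the Euclidean metric. Otherwise, start with a metric of positive scalar curvature on $X$ and flatten it near the $n$ points by a cutoff in normal coordinates. As the modified balls shrink, the metric converges uniformly and its curvature stays bounded. The conformal Laplacian therefore remains positive.

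Multiply this metric by $G^4$, where $G$ is the sum of the Green's functions of the conformal Laplacian with poles at the $n$ points. The result is complete and scalar-flat, with asymptotically flat, conformally flat ends. Their masses are positive by the positive mass theorem \cite{SY}. By Corvino's theorem \cite{Corvino}, such an end can be deformed outside any given compact set, keeping zero scalar curvature, so as to be exactly Schwarzschild near infinity. Doing this in each end gives $h_0$, whose masses are again positive.

Shrink $h_0$ by a constant factor until every mass is in the range of its collar and every Schwarzschild region begins below the inner radius of that collar. Cut off the ends and attach the collars to $-dt^2+h_0$, rescaling $t$ in each. The pieces agree on overlaps, so the metric is smooth, static and has $\Rs=0$. This proves Theorem~\ref{thm:static}. \qed

\subsection*{The range of the Buchdahl parameter}

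\begin{cor}
A mouth with $\kt\ge1/3$ has no static completion. A mouth with $\kt<1/3$ has one if $r_0$ is large enough. A full MTB sheet, $y\ge y_*$, has one if and only if
\begin{equation}
-1<\kt<-\tfrac19 .
\end{equation}
\end{cor}

\begin{proof}
The right side of \eqref{eq:bound} is below $1$ exactly when $\kt<1/3$. At $y_*$, Eqs.~\eqref{eq:kink} and \eqref{eq:sigma} give $\sigma^2=(1+\kt)/(-8\kt)$.
\end{proof}

For $\kt\in[-1/9,0)$, no static insertion of any size or topology can repair the MTB throat. Likewise no mouths have a static completion on the three-torus, which admits no metric of positive scalar curvature \cite{GL}. Theorem~\ref{thm:stat} covers both cases.

\begin{rem}
At $\kt=0$, inequality \eqref{eq:bound} is $\rs/r_0<8/9$. This is Buchdahl's bound \cite{Buchdahl59}, which Andr\'easson extended to spherical bodies with $p_r+2p_t$ at most the energy density \cite{Andreasson}. In general relativity that condition is $\Rs\ge0$.
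\end{rem}

\section{Uniqueness of the $\kt=-1$ wormhole}\label{sec:unique}

At $\kt=-1$ the metric \eqref{eq:B} is
\begin{equation}
ds^2=-dt^2+\frac{dR^2}{1-2\rs/R}+R^2d\Omega^2 .\label{eq:minus1}
\end{equation}
Two copies join smoothly at $R=2\rs$ into a well-known wormhole \cite{MT,Dadhich}. The function $\psi=\pm\sqrt{1-2\rs/R}$, with opposite signs on the two sheets, solves \eqref{eq:psi} everywhere. In static spherical symmetry, this case is known to be exceptional among Brans-Dicke vacua \cite{BSS}. We show that neither rotation nor loss of spherical symmetry gives another example.

Call a stationary metric \emph{asymptotically flat} if $\Sigma$ is connected, orientable, and the union of a compact set and finitely many ends of the following kind. On each end, after a constant rescaling of $t$, the fields $N-1$, $a_i$ and $h_{ij}-\delta_{ij}$ are $O(r^{-1})$, with first and second derivatives $O(r^{-2})$ and $O(r^{-3})$. Here $r=|x|$. The ends need not be Buchdahl-inspired.

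\begin{thm}\label{thm:unique}
Let $g$ be stationary and asymptotically flat, with at least two ends and $\Rs=0$. If \eqref{eq:psi} has a bounded, time-independent solution $\psi\not\equiv0$, then $g$ is the wormhole \eqref{eq:minus1}.
\end{thm}

\begin{proof}
\emph{Step 1: the zero set.} Along any curve, \eqref{eq:psi} is a linear homogeneous system for $(\psi,\nabla\psi)$, so these never vanish together. The zero set $Z\subset\Sigma$ is thus a smooth surface, possibly empty, across which $\psi$ changes sign. The Hessian of $\psi$ vanishes there, so $\mathbb R\times Z$ is totally geodesic.

On an end, \eqref{eq:psi} gives
\[
|\partial^2\psi|\le c_1\bigl(r^{-2}|\partial\psi|+r^{-3}|\psi|\bigr).
\]
By Gronwall's inequality along rays, $\partial\psi$ is bounded. Then $\partial^2\psi=O(r^{-2})$, so $\partial\psi$ tends to a constant vector. This vector is zero because $\psi$ is bounded.

Let $M(r)=\sup_{|x|\ge r}|\psi|$. Integrating from infinity gives $\sup_{|x|\ge r}|\partial\psi|\le c_1M(r)/r^2$ for large $r$. Hence $\psi$ has a limit on the end. If the limit were zero, another integration would give $M(r)\le c_1M(r)/r$, so $\psi$ would vanish on an open set, which is impossible. Therefore $Z$ is compact.

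Let $D$ be a component of $\Sigma\setminus Z$, and choose the sign so that $\psi>0$ on $D$. Since $\square\psi=0$, the maximum principle shows that $D$ contains at least one end.

\emph{Step 2: no frame dragging.} Let $\xi=\partial_t$. Differentiating $\xi^\mu\nabla_\mu\psi=0$ gives $\nabla^\mu\psi\,\nabla_\mu\xi_\nu=\psi\Rs_{\mu\nu}\xi^\mu$. Together with $\square\xi_\nu=-\Rs_{\mu\nu}\xi^\mu$, this yields
\begin{equation}
\nabla^\mu(\psi\nabla_\mu\xi_\nu)=0 .\label{eq:komar}
\end{equation}
The spatial part is $\operatorname{div}_h(\psi N^3F)=0$. Contract it with $a$ and integrate over $D$. The boundary integrand vanishes on $Z$ and is $O(r^{-3})$ at infinity, so $\int_D\psi N^3|F|_h^2=0$. Thus $F=0$ on $\Sigma$, and $g$ is locally static. The remaining component of \eqref{eq:komar} is
\begin{equation}
\operatorname{div}_h(\psi\nabla N)=0 .\label{eq:N}
\end{equation}

\emph{Step 3: one end in each component.} We use a weighted form of the focusing argument behind topological censorship \cite{FSW}. Suppose that $D$ has several ends, and cut them off at large coordinate spheres. In the remaining compact part of $\bar D$, take a shortest path for the optical metric $N^{-2}h$ from one sphere to the union of the others. It meets the spheres only at its endpoints, orthogonally.

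The path avoids $Z$. Indeed, $Z$ is totally geodesic for the optical metric, so doubling across it gives a $C^2$ metric. Folding the double preserves lengths, so the path is still minimizing there and is a geodesic. If it touched $Z$ it would be tangent to $Z$, and hence contained in it.

The path therefore lifts to a null geodesic with $\psi>0$ and no interior focal point. Let $\vartheta$ be the expansion of the light rays sent inward from the first sphere, and let a prime denote the affine derivative. By \eqref{eq:psi}, the Ricci term in the Raychaudhuri equation is $\psi''/\psi$. Hence
\begin{equation}
\Bigl(\vartheta+\frac{\psi'}{\psi}\Bigr)'
\le-\frac{\vartheta^2}{2}-\Bigl(\frac{\psi'}{\psi}\Bigr)^2\le0 .
\end{equation}
Up to a positive factor, $\vartheta+\psi'/\psi$ equals $H+\partial_\nu\ln\psi$. Here $\nu$ is the $h$-unit direction of propagation and $H$ is the mean curvature of the wave front in $h$. At the sphere this quantity is $-2/r+O(r^{-2})<0$. It is therefore negative at the midpoint of the path. The same holds for the front sent from the sphere at the other endpoint.

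At the midpoint the two normals are opposite, so adding the inequalities gives $H_1+H_2<0$. But minimality of the path means that the two fronts touch there without crossing, which gives $H_1+H_2\ge0$. Thus $D$ has exactly one end.

\emph{Step 4: identification.} Multiply \eqref{eq:N} by $N-N_\infty$, where $N_\infty$ is the limit on that end, and integrate. This gives $\int_D\psi|\nabla N|^2=0$. So $N$ is constant on every $D$, and hence on $\Sigma$. Equation~\eqref{eq:psi} reduces to
\[
\nabla_i\nabla_j\psi=\psi\,\Rs_{ij}[h],\qquad\Delta_h\psi=0 .
\]
These are the static vacuum Einstein equations with lapse $\psi$. As there are at least two ends, every $D$ has a nonempty compact boundary, on which $\psi=0$ and $d\psi\ne0$. The theorem of Bunting and Masood-ul-Alam \cite{BM} states that such a solution with one asymptotically flat end is a Schwarzschild exterior. In particular its boundary is a single round sphere.

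Hence $\Sigma$ consists of two such exteriors sharing that sphere, and their masses are equal. Finally, $a$ is exact because $\Sigma=\mathbb R\times S^2$, and it can be absorbed into $t$.
\end{proof}

\section{Conclusion}

Every special Buchdahl-inspired exterior, cut anywhere outside $r=\rs$, is the mouth of a smooth traversable vacuum wormhole of pure $\Rs^2$ gravity. This removes both the restriction $\kt\in(-1,0)$ and the singular layer \eqref{eq:delta} of the MTB construction. The number of mouths and the topology of the core are arbitrary. Frame dragging in the core is required exactly when one of the conditions of Theorem~\ref{thm:static} fails.

The cores in Theorem~\ref{thm:stat} come from a fixed-point argument and are not given in closed form. Their curvature is bounded, and a constant rescaling makes it as small as desired at the price of enlarging the wormhole. Like the exteriors, they lie on the degenerate branch $\Rs=0$, and Sec.~\ref{sec:rep} shows that every stationary completion must. By Theorem~\ref{thm:unique}, the relation \eqref{eq:psi} cannot be continued from one mouth to another unless $\kt=-1$. We make no claim about dynamical stability or about coupling to matter.

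\end{document}
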